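\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\supp}{supp}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\sm}{\smallsetminus}

\title{An Eilenberg--Ganea theorem for tangential LS--category}
\author{Claude}
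\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach to every foliation $\cF$ a sheaf cohomology class of degree one, and
write $\hgt\cF$ for the exponent of its last nonzero power. In the first part
of the paper we prove that the tangential Lusternik--Schnirelmann category of a
$K(\pi,1)$--foliation equals $\hgt\cF$, unless $\hgt\cF=1$ and $\cat\cF=2$. The
manifold may be open and the foliation need only be of class $C^0$. This
replaces the homological lower bound of Singhof and Vogt by an equality. We also
show that $\cat\cF=\dim\cF$ as soon as one leaf has compact closure, and that
foliated cohomology vanishes above degree $\cat\cF+1$.

In the final section we show that the exception cannot be removed: there is a
smooth $K(\pi,1)$--foliation of an open $4$--manifold with $\hgt\cF=1$ and
$\cat\cF=2$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
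\section{Introduction}

The Lusternik--Schnirelmann category of an aspherical complex is a matter of
homological algebra. By the work of Eilenberg and Ganea \cite{EG}, completed in
dimension one by Stallings \cite{Sta} and Swan \cite{Swan}, the category of a
$K(\pi,1)$ is the cohomological dimension of $\pi$. A single class detects this
number. It is the Berstein--Schwarz class, which lies in the first cohomology of
$\pi$ with coefficients in the augmentation ideal, and whose $k$--th power is
nonzero exactly for $k\le\cd\pi$ \cite{Ber,Sch,DR}. Our subject is the
corresponding statement for the tangential category of Colman and
Macias-Virg\'os \cite{CM}.

\begin{defn}
Let $\cF$ be a foliation of a manifold $M$, and let $\cF_U$ be the foliation
induced on an open set $U$. A \emph{tangential contraction} of $U$ is a homotopy
$h\colon U\times[0,1]\to M$ which starts at the inclusion, keeps each point in
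its leaf, and ends at a map that is constant on every leaf of $\cF_U$. If there
is one, $U$ is \emph{tangentially categorical}. We write $\cat\cF$ for the least
$k$ such that $M$ is a union of $k+1$ such sets.
\end{defn}

Following Singhof and Vogt \cite{SV08} we speak of a
\emph{$K(\pi,1)$--foliation} when all leaves are aspherical. Their main theorem
says that for these foliations
\begin{equation}\label{eq:SV}
\cat\cF\ \ge\ t-\codim\cF\qquad\text{whenever } H_t(M;A)\ne0
\end{equation}
for an abelian group $A$. It extends a result of Colman and Hurder \cite{CH}.
Together with the bound $\cat\cF\le\dim\cF$ for $C^2$--foliations
\cite[Theorem 5.2]{SV03}, it determines $\cat\cF$ when $M$ is closed and $\cF$ is
$C^2$. For open manifolds Singhof and Vogt observe that the two sides of
\eqref{eq:SV} can be arbitrarily far apart. They also show that the obvious
substitute, the top degree of foliated cohomology, is not a lower bound, and they
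leave open which homological invariant should be used. We use the following one.

Let $\Pi$ be the fundamental groupoid of $\cF$. Its elements are the leafwise
homotopy classes of paths in leaves, and $s,r\colon\Pi\to M$ denote the initial
and the end point.

\begin{defn}\label{def:ht}
For $U\subset M$ open let $E(U)$ be the set of continuous sections
$e\colon U\to\Pi$ of $s$ such that $r\circ e$ is constant on the leaves of
$\cF_U$. This is a sheaf of sets with nonempty stalks. Let $\Z[E]$ be the free
abelian sheaf on $E$, and let $\beta\in H^1(M;\cI)$ be the coboundary of $1$ for
the augmentation sequence
\[
0\longrightarrow\cI\longrightarrow\Z[E]\longrightarrow\Z\longrightarrow0 .
\]
The \emph{height} $\hgt\cF$ is the largest $k\ge0$ such that
$\beta^k\in H^k(M;\cI^{\otimes k})$ is nonzero.
\end{defn}

If $\cF$ has a single leaf, $E$ is a disjoint union of copies of the universal
cover. So for a single aspherical leaf $\hgt\cF=\cd\pi_1M$. Our main theorem is
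this.

\begin{thm}\label{main}
Let $\cF$ be a $K(\pi,1)$--foliation of class $C^0$ of a manifold, compact or
not. If $\hgt\cF\neq1$, then
\[
\cat\cF=\hgt\cF .
\]
If $\hgt\cF=1$, then $\cat\cF$ is $1$ or $2$.
\end{thm}

For a single leaf the Stallings--Swan theorem excludes the value $2$ in the last
sentence. That theorem also has a version for Borel graphs of bounded degree, due
to Ishikura \cite{Ish}. One might therefore expect $\cat\cF=\hgt\cF$ without
exception. This is false, so Theorem \ref{main} is best possible.

\begin{thm}\label{example}
There is a $C^\infty$ $K(\pi,1)$--foliation $\cF$ of codimension one of an open
$4$--manifold with $\hgt\cF=1$ and $\cat\cF=2$.
\end{thm}

The proof of Theorem \ref{main} rests on a vanishing theorem, Theorem
\ref{vanish}, which also compares the height with more familiar invariants. In
this way we recover \eqref{eq:SV}, now with local coefficients. In the
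computation of $\cat\cF$ by Singhof and Vogt we can dispense with
differentiability, and replace compactness of $M$ by that of one leaf closure.

\begin{cor}\label{cor:dim}
Let $\cF$ be a $K(\pi,1)$--foliation of class $C^0$ of $M$.
\begin{itemize}
\item[(i)] If $H_t(M;A)\ne0$ for a local system $A$, then
\[
t-\codim\cF\le\hgt\cF\le\cat\cF\le\dim\cF .
\]
\item[(ii)] If some leaf has compact closure, then $\cat\cF=\dim\cF$.
\end{itemize}
\end{cor}

The lower bound in (ii) holds for every foliation which has a nonempty compact
union of aspherical leaves, whatever the other leaves are (Proposition
\ref{prop:compact}). We can also say by how much foliated cohomology
$H^*(\cF)$ fails to give a lower bound.

\begin{cor}\label{cor:folcoh}
Let $\cF$ be a $K(\pi,1)$--foliation which is leafwise smooth and transversely
$C^r$, $0\le r\le\infty$. Then $H^j(\cF)=0$ for $j\ge\cat\cF+2$, and every closed
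leafwise form of degree $\cat\cF+1$ is exact near every compact set.
\end{cor}

This is sharp. The foliation of $\R^3\sm\{0\}$ by horizontal planes has category
$1$ and $H^2(\cF)\neq0$ \cite[Section 3]{SV08}.

The paper is arranged as follows. Section \ref{sec:sheaf} expresses $\cat\cF$ in
terms of the sheaf $E$. In Section \ref{sec:soft} we show that the abelian
sheaves built from $E$ by reduced functors are soft in the transverse direction.
Section \ref{sec:vanish} contains the vanishing theorem: if $\beta^{k+1}=0$, such
sheaves have no cohomology above degree $k+1$. For $k\geq 2$ the class
$\beta^{k+1}$ is the first obstruction to a tangentially categorical cover by
$k+1$ sets, and all further obstructions then lie in zero groups. This is carried
out in Section \ref{sec:covers}. Section \ref{sec:example} proves Theorem
\ref{example}.

\medskip\noindent\textbf{Remark on hypotheses.}\quad
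Throughout, $M$ is a Hausdorff second countable $n$--manifold without boundary,
and $\cF$ is a $C^0$--foliation of dimension $p$ and codimension $q$. The
groupoid $\Pi$ need not be Hausdorff. Cohomology is sheaf cohomology, defined by
injective resolutions. For its standard properties see \cite{God,KS}.

\medskip
The use of joins, and the description of the first obstruction as a power, go
back to Schwarz \cite{Sch}. Cup length estimates for $\cat\cF$ in foliated
cohomology are in \cite{CM,CH}. A Ganea type description of $\cat\cF$, in which
the transversal is allowed to vary, was given by Doeraene, Macias-Virg\'os and
Tanr\'e \cite{DMT}. The spaces $E_Y$ below are Haefliger's principal bundles
\cite{Hae}, which are also the starting point of \cite{SV08}.

\section{The sheaf of tangential contractions}\label{sec:sheaf}

A \emph{chart} is an open subset of $M$ identified with $\R^p\times V$, where
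$V\subset\R^q$ is open and the plaques are the sets $\R^p\times\{y\}$. A
\emph{local transversal} is the graph $\{(v(y),y):y\in V\}$ of a continuous map
in a chart. Recall that $\Pi$ is a second countable manifold, possibly
non-Hausdorff. It has a basis of coordinate neighborhoods
$\R^p\times\R^p\times V$ on which, for suitable charts of $M$,
\begin{equation}\label{eq:coord}
s(u,v,y)=(u,y),\qquad r(u,v,y)=(v,y).
\end{equation}
The fibres of $s$ and of $r$ are the universal covers of the leaves.

We call a map $f\colon X\to Y$ a \emph{submersion} if $X$ is covered by
\emph{boxes}, that is, by open sets $O$ with $f(O)$ open and
$O\cong\R^p\times f(O)$ over $Y$. The boxes then form a basis of $X$.

\begin{lem}\label{lem:lift}
Let $f\colon X\to Y$ be a submersion with contractible fibres, and let $(Z,Z_0)$
be a retract of a CW pair. Then every lift over $Z_0$ of a map $Z\to Y$ extends
to a lift over $Z$.
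\end{lem}

\begin{proof}
By Weiss \cite[Lemma 2.2]{Wei}, a Serre microfibration with weakly contractible
fibres is a Serre fibration, and then it has the stated lifting property. So we
need only show that a homotopy $D^m\times[0,1]\to Y$ with a given initial lift
can be lifted for a short time. Triangulate $D^m$ so that the initial lift maps
each simplex $\sigma$ into a box $O$, and treat the simplices in order of
dimension. For small $\epsilon$ the homotopy maps $\sigma\times[0,\epsilon]$ into
$f(O)$, and the lift already defined on
$\sigma\times0\cup\partial\sigma\times[0,\epsilon]$ stays in $O$. Extend its
$\R^p$--coordinate over $\sigma\times[0,\epsilon]$.
\end{proof}

A Hausdorff second countable manifold $U$ is a retract of an open subset of a
Euclidean space. So the lemma applies to the pairs $(U,\varnothing)$ and
$(U\times[0,1],U\times\{0,1\})$.

\begin{prop}\label{prop:sections}
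If $U$ is tangentially categorical, then $E(U)\ne\varnothing$. For
$K(\pi,1)$--foliations the converse holds.
\end{prop}

\begin{proof}
The classes of the tracks of a tangential contraction form an element of $E(U)$.
Conversely let $e\in E(U)$. If $\cF$ is a $K(\pi,1)$--foliation, Lemma
\ref{lem:lift} applied to $s$ gives a homotopy, through sections of $s$, from the
unit section to $e$. Its composite with $r$ is a tangential contraction.
\end{proof}

\begin{cor}\label{cor:lower}
For every foliation $\hgt\cF\le\cat\cF$.
\end{cor}

\begin{proof}
Let $U_0,\dots,U_k$ be a tangentially categorical cover. Over $U_i$ the section
$1$ lifts to $\Z[E]$, so $\beta$ comes from a class with support in $M\sm U_i$.
The product of these $k+1$ classes has empty support.
\end{proof}

By a \emph{transversal} we mean a space $Y$ with a continuous map
$c\colon Y\to M$ which takes small open sets homeomorphically onto local
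transversals. We do not ask that $Y$ be Hausdorff. Put
\[
E_Y=\{(\gamma,y)\in\Pi\times Y: r(\gamma)=c(y)\}.
\]
In the coordinates \eqref{eq:coord} this space is locally the set of points
$(u,v(y),y)$. So $s\colon E_Y\to M$ is a local homeomorphism, and we regard $E_Y$
as a sheaf on $M$. The projection $f\colon E_Y\to Y$ is a submersion whose fibres
are universal covers of leaves. If $Y'$ is a second transversal, the product of
the two sheaves is
\begin{equation}\label{eq:product}
E_Y\times_M E_{Y'}\cong E_{Y''},\qquad Y''=Y\times_M E_{Y'} .
\end{equation}
To see this, replace two paths $\gamma,\gamma'$ with the same initial point by
$\gamma$ and $\gamma^{-1}*\gamma'$. If $Y$ and $Y'$ are second countable, so is
$Y''$.

The germs of local transversals, with the usual topology on germs, form a
transversal $\cT$. The sections of $E$ are precisely the maps which are locally
of the form $(u,y)\mapsto(u,v(y),y)$. This has three consequences.
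\begin{itemize}
\item $E=E_\cT$, and there is a natural map $E_Y\to E$ for every transversal $Y$.
\item The restriction of $E$ to a leaf is locally constant.
\item The restriction of $E$ to a local transversal $T$ is the sheaf of all
continuous sections of $s$ over open subsets of $T$.
\end{itemize}
If $c(Y)$ meets every leaf we call $Y$ \emph{complete}. We then define $\cI_Y$
and $\beta_Y\in H^1(M;\cI_Y)$ from $E_Y$ as in Definition \ref{def:ht}. The class
$\beta_Y$ maps to $\beta$.

\begin{lem}\label{lem:countable}
If $\beta^{k+1}=0$, then $\beta_Y^{k+1}=0$ for some second countable complete
transversal $Y$.
\end{lem}

\begin{proof}
Choose a second countable complete open subset $Y_0\subset\cT$. On a sufficiently
fine countable cover, a \v Cech cocycle for $\beta_{Y_0}^{k+1}$ is the coboundary
of a cochain with values in $\cI^{\otimes(k+1)}$. Open subsets of $M$ are
Lindel\"of, so this cochain involves only countably many local sections of $E$.
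Hence it has values in the subsheaf $\cI_Y^{\otimes(k+1)}$ for a second countable
open set $Y\supset Y_0$ of $\cT$.
\end{proof}

We shall need an extension which represents $\beta_Y^{k+1}$. The chain complex
$D=(\Z[E_Y]\to\Z)$, in degrees $1$ and $0$, is quasi-isomorphic to $\cI_Y[1]$,
and the inclusion $\Z\to D$ represents $\pm\beta_Y$. All stalks are free. So
$\Z\to D^{\otimes(k+1)}$ represents $\pm\beta_Y^{k+1}$. In other words,
$\pm\beta_Y^{k+1}$ is the class of the exact sequence
\begin{equation}\label{eq:join}
0\to\cI_Y^{\otimes(k+1)}\to C_k\to\dots\to C_0\xrightarrow{\ \varepsilon\ }\Z\to0,
\end{equation}
where $C_i$, the part of degree $i+1$ of $D^{\otimes(k+1)}$, is a sum of
$\binom{k+1}{i+1}$ copies of $\Z[E_Y]^{\otimes(i+1)}$. On each stalk,
$C=(C_k\to\dots\to C_0)$ is the simplicial chain complex of the join of $k+1$
copies of the stalk of $E_Y$.

\section{Transversely soft sheaves}\label{sec:soft}

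Call an abelian sheaf $A$ on $M$ \emph{basic} if its restriction to every leaf is
locally constant. We use the following facts about a projection
$\R^p\times V\to V$ \cite[Section 2.7]{KS}. Pulling back a sheaf from $V$ does
not change its cohomology, and every sheaf which is locally constant on the
fibres is such a pullback. Applying the second fact along chains of charts, we
see that transport along paths is an isomorphism of sheaves $s^*A\cong r^*A$ on
$\Pi$ whenever $A$ is basic.

\begin{defn}
A basic sheaf $A$ has \emph{transverse dimension at most $d$} if $H^j_c(T;A)=0$
for all $j>d$ and all local transversals $T$. For $d=0$ we say that $A$ is
\emph{transversely soft}.
\end{defn}

By the exact sequence of a closed subset, the same vanishing then holds on
locally closed subsets of local transversals. Every basic sheaf has transverse
dimension at most $q$. A basic sheaf is transversely soft if and only if its
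restriction to each local transversal $T$ is $c$--soft, which means that sections
over compact subsets of $T$ extend to $T$. On Hausdorff second countable
manifolds $c$--softness is a local property, and $c$--soft sheaves are acyclic.

For a functor $\Phi$ from sets to abelian groups which commutes with filtered
colimits, let $\Phi(E)$ be the sheaf associated to $U\mapsto\Phi(E(U))$. It is
basic, with stalks $\Phi(E_x)$.

\begin{prop}\label{prop:soft}
Let $\cF$ be a $K(\pi,1)$--foliation, and assume that $\Phi$ vanishes on
one-point sets. Then $\Phi(E)$ is transversely soft. In particular so is
$\cI^{\otimes k}$ for $k\ge1$.
\end{prop}

\begin{proof}
Identify a local transversal $T$ with an open subset of $\R^q$. Let $a$ be a
section of $\Phi(E)|_T$ over a compact set $K$, and extend it to a neighborhood
of $K$. We shall cut $a$ off by deforming the sections of $s$ which occur in it
to the unit section.

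Choose finitely many compact cubes $K_i\subset T$ whose interiors cover $K$, with
the following data: disjoint finite nonempty sets $\Lambda_i$, sections
$e_\lambda$ of $s$ near $K_i$ for $\lambda\in\Lambda_i$, and elements
$a_i\in\Phi(\Lambda_i)$ whose image under $\lambda\mapsto e_\lambda$ is $a$ near
$K_i$. For $i\ne j$ and $y\in K_i\cap K_j$, define an equivalence relation on
$\Lambda_i\sqcup\Lambda_j$ by putting $\lambda\sim_y\mu$ if $e_\lambda$ and
$e_\mu$ have the same germ at $y$. Injections of nonempty sets split, so $\Phi$
preserves them. Therefore
\begin{equation}\label{eq:agree}
a_i \text{ and } a_j \text{ have the same image in }
\Phi\bigl((\Lambda_i\sqcup\Lambda_j)/{\sim_y}\bigr).
\end{equation}
Let $Q_y$ be a compact cube centered at $y$ on which $e_\lambda=e_\mu$ whenever
$\lambda\sim_y\mu$. For each pair $i,j$ select finitely many $Q_y$ whose
interiors cover $K_i\cap K_j$.

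Let $Z$ be obtained from $\bigsqcup_iK_i\times\Lambda_i$ by identifying
$(y',\lambda)$ with $(y',\mu)$ whenever $Q_y$ was selected for $i,j$, the point
$y'$ lies in $Q_y\cap K_i\cap K_j$, and $\lambda\sim_y\mu$. A triangulation in
which all these cubes are subcomplexes makes $Z$ a finite CW complex. The
projection $Z\to T$ has two lifts to $\Pi$, one given by the $e_\lambda$ and one
by the unit section. By Lemma \ref{lem:lift} there is a homotopy of lifts
$H\colon Z\times[0,1]\to\Pi$ from the first to the second.

Choose a continuous $\rho\colon T\to[0,1]$ which is $0$ near $K$ and $1$ outside
a compact subset of $W=\bigcup\Int K_i$. For $\lambda\in\Lambda_i$ and
$y\in\Int K_i$ put
\[
e'_\lambda(y)=H\bigl([y,\lambda],\rho(y)\bigr).
\]
Let $a'_i$ be the image of $a_i$ under $\lambda\mapsto e'_\lambda$. By
\eqref{eq:agree} and the definition of $Z$, the $a'_i$ fit together to a section
over $W$. It equals $a$ near $K$. On an open set where $\rho=1$ all $e'_\lambda$
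coincide, so there it is zero. Hence it extends by zero to $T$.
\end{proof}

\begin{prop}\label{prop:top}
If $A$ is transversely soft, then $H^j(M;A)=0$ for $j>p$.
\end{prop}

\begin{proof}
Work in a chart. For an open convex set $O\subset\R^p$ and an open set $V$ of the
transverse factor, $H^j_c(O\times V;A)\cong H^{j-p}_c(V;A)$, which is zero for
$j>p$. These products are closed under finite intersections. By the
Mayer--Vietoris sequence and passage to increasing unions, $H^j_c(U;A)=0$ for
$j>p$ and all open subsets $U$ of a chart.

Now take an exact sequence $0\to A\to A^0\to\dots\to A^{p}\to0$ on $M$ with
$A^0,\dots,A^{p-1}$ injective. For $U$ as above
$H^1_c(U;A^p)=H^{p+1}_c(U;A)=0$. So $A^p$ is $c$--soft on every chart, hence on
$M$. Thus $A$ has an acyclic resolution of length $p$.
\end{proof}

\section{The vanishing of cohomology above the height}\label{sec:vanish}

In this section $\cF$ is any foliation, $N\subset M$ is a closed union of
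aspherical leaves, and $A$ is a basic sheaf of transverse dimension at most $d$
which vanishes outside $N$. For a $K(\pi,1)$--foliation we may take $N=M$.

\begin{thm}\label{vanish}
Assume that $\hgt\cF\le k$. Then $H^j(M;A)=0$ for $j>k+d+1$, and every class in
$H^{k+d+1}(M;A)$ restricts to zero on every compact subset of $M$.
\end{thm}

We first compute $\Ext$ from the sheaves $C_i$ of \eqref{eq:join} into $A$. The
next lemma is of a familiar type. We prove it because our spaces are not
Hausdorff.

\begin{lem}\label{lem:vietoris}
Let $Y$ be a closed subspace of a transversal and $f\colon X\to Y$ a submersion
whose fibres are contractible Hausdorff second countable manifolds. Then
$H^*(Y;B)\to H^*(X;f^*B)$ is an isomorphism for every abelian sheaf $B$.
\end{lem}

\begin{proof}
Since $f^*$ is exact we may assume that $B$ is injective. Write $\Z_O$ for the
constant sheaf on an open set $O$, extended by zero. The boxes form a basis. So
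$\Z_X$ has a left resolution $P$ by direct sums of sheaves $\Z_O$, with $O$ a
nonempty box, whose differential is on each summand a finite integral combination
of inclusions $\Z_O\to\Z_{O'}$. Replace each $\Z_O$ by $\Z_{f(O)}$ and keep the
integers. This gives a complex $\bar P$ on $Y$, augmented over $\Z_Y$.

The group $\Ext^j(\Z_O,f^*B)=H^j(O;f^*B)$ is $B(f(O))$ for $j=0$ and zero
otherwise. Hence $H^*(X;f^*B)$ is the cohomology of
$\Hom(P,f^*B)=\Hom(\bar P,B)$. The same argument, applied to the restriction of
$P$ to a fibre, shows that $\Hom(\bar P_y,\Q/\Z)$ computes
$H^*(f^{-1}(y);\Q/\Z)$. As the fibre is contractible, $\bar P_y$ is a resolution
of $\Z$. So $\bar P$ resolves $\Z_Y$, and $\Hom(\bar P,B)$ computes $H^*(Y;B)$.
\end{proof}

On a non-Hausdorff manifold a locally soft sheaf need not be acyclic. The point
of the next proposition is that only one degree is lost.

\begin{prop}\label{prop:ext}
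Let $Y$ be a second countable transversal. Then $\Ext^j(\Z[E_Y],A)=0$ for
$j>d+1$. Moreover $\Z[E_Y]$ is the colimit of a sequence of sheaves $R_m$ such
that all maps $\Ext^{d+1}(\Z[E_Y],A)\to\Ext^{d+1}(R_m,A)$ are zero.
\end{prop}

\begin{proof}
Put $B=c^*A$. There are isomorphisms, natural in $Y$,
\begin{equation}\label{eq:ext}
\Ext^j(\Z[E_Y],A)\cong H^j(E_Y;s^*A)\cong H^j(E_Y;f^*B)\cong H^j(Y;B).
\end{equation}
The first holds because $s\colon E_Y\to M$ is a local homeomorphism, so that
$s^*$ has an exact left adjoint, which takes $\Z$ to $\Z[E_Y]$. The second is
transport along paths. The third is Lemma \ref{lem:vietoris} over the closed set
$c^{-1}(N)$, outside which $B$ vanishes.

Cover $Y$ by open sets $T_1,T_2,\dots$ which $c$ maps homeomorphically onto local
transversals. For all $i,l$, including $i=l$, exhaust $T_i\cap T_l$ by compact
sets $K^m_{il}=K^m_{li}$ such that
\[
K^m_{il}\subset\Int K^{m+1}_{il},\qquad K^m_{il}\subset K^m_{ii},\qquad
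K^m_{il}=\varnothing\ \text{ for } i>m.
\]
Let $K_m$ be the quotient of $\bigsqcup_iK^m_{ii}$ by the equivalence relation
generated by identifying the two copies of each $K^m_{il}$. Two points are
equivalent if they are joined by a chain of such identifications with no repeated
index. There are finitely many sequences of indices to consider, and each defines
a compact relation. So the equivalence relation is closed, and $K_m$ is compact
Hausdorff. The sets $K^m_{ii}$ embed in $K_m$. Thus $K_m$ has a finite filtration
by closed sets whose successive differences are locally closed subsets of local
transversals. It follows that $H^j(K_m;B)=0$ for $j>d$.

Let $Y_m$ be glued in the same way from the sets $\Int K^m_{ii}$ along the sets
$\Int K^m_{il}$. It is a transversal, and there are maps
$Y_m\to K_m\to Y_{m+1}$ over $Y$. Put $R_m=\Z[E_{Y_m}]$. By \eqref{eq:ext},
\begin{equation}\label{eq:prozero}
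\Ext^j(R_{m+1},A)\to\Ext^j(R_m,A)\ \text{ is zero for } j>d .
\end{equation}
As a set $Y$ is the colimit of the $Y_m$. Looking at stalks, we find that
$\Z[E_Y]$ is the colimit of the $R_m$. The mapping telescope gives exact
sequences
\[
0\to{\varprojlim}^1\Ext^{j-1}(R_m,A)\to\Ext^j(\Z[E_Y],A)
\to\varprojlim\Ext^j(R_m,A)\to0 .
\]
Both assertions now follow from \eqref{eq:prozero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanish}]
Choose $Y$ by Lemma \ref{lem:countable}, and let $C$ be the complex in
\eqref{eq:join}. Since $\beta_Y^{k+1}=0$, there is a morphism
$\omega\colon\Z\to C$ in the derived category of sheaves on $M$ with
$\varepsilon\omega=\id$. By \eqref{eq:product}, Proposition \ref{prop:ext}
applies to each $C_i$.

Let $j\ge k+d+1$, and view a class $\alpha\in H^j(M;A)$ as a morphism
$\Z\to A[j]$. For $i<k$ we have $\Ext^{j-i}(C_i,A)=0$. So $\alpha\varepsilon$
vanishes on the subcomplex $C_{k-1}\to\dots\to C_0$, and it factors through the
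quotient $C_k[k]$. Composing with $\omega$ we obtain
\[
\alpha=\alpha'\circ\theta,\qquad
\theta\in H^k(M;C_k),\quad\alpha'\in\Ext^{j-k}(C_k,A).
\]
If $j>k+d+1$, then $\alpha'=0$. If $j=k+d+1$, write $C_k$ as a colimit of sheaves
$R_m$ on which $\alpha'$ vanishes. The cohomology of a compact set $K\subset M$
commutes with filtered colimits, so $\theta|_K$ comes from some $H^k(K;R_m)$.
Hence $\alpha|_K=0$.
\end{proof}

\begin{rem}
For a $K(\pi,1)$--foliation let $\cd\cF$ be the top degree in which a
transversely soft sheaf has nonzero cohomology. Proposition \ref{prop:soft} and
Theorem \ref{vanish} give $\hgt\cF\le\cd\cF\le\hgt\cF+1$. The first value is
taken by a single leaf, the second by the horizontal planes in $\R^3\sm\{0\}$.
\end{rem}

\begin{prop}\label{prop:compact}
If a foliation $\cF$ has a nonempty compact union $N$ of aspherical leaves, then
$\hgt\cF\ge p$.
\end{prop}

\begin{proof}
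Let $L\subset N$ be a leaf, $g\colon\widetilde L\to M$ the map from its universal
cover, and $A=g_!\Z$ the direct image with proper supports. The fibres of $g$ are
discrete, so the higher direct images with proper supports vanish. By base change
\cite[Sections 2.5, 2.6]{KS}, $A$ is locally constant on $L$ and zero on all
other leaves, and $H^j_c(T;A)=H^j_c(g^{-1}(T);\Z)$ for a local transversal $T$.
Since $g^{-1}(T)$ is discrete, $A$ is transversely soft. Finally
\[
H^p(M;A)\cong H^p(N;A)\cong H^p_c(\widetilde L;\Z)\cong\Z,
\]
the first map being restriction. Apply Theorem \ref{vanish} with $d=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:folcoh}]
By the leafwise Poincar\'e lemma, $H^*(\cF)$ is the cohomology of the sheaf of
$C^r$--functions which are locally constant along the leaves. This sheaf is basic
and transversely soft. Apply Theorem \ref{vanish} with $d=0$ and $k=\cat\cF$,
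which is allowed by Corollary \ref{cor:lower}. A class which vanishes on a
compact set vanishes on a neighborhood of it.
\end{proof}

\section{The construction of tangentially categorical covers}\label{sec:covers}

In this section $\cF$ is a $K(\pi,1)$--foliation.

\begin{prop}\label{prop:upper}
If $k\ge2$ and $\hgt\cF\le k$, then $\cat\cF\le k$.
\end{prop}

\begin{proof}
For a nonempty set $S$ let $J(S)$ be the join of $k+1$ copies of $S$, a
simplicial complex with vertex set $\{0,\dots,k\}\times S$. It is
$(k-1)$--connected, hence simply connected. So $\Phi_m(S)=\pi_mJ(S)$, with
$\Phi_m(\varnothing)=0$, is a functor to abelian groups for $m\ge k$. It commutes
with filtered colimits and vanishes on one-point sets. By Proposition
\ref{prop:soft} and Theorem \ref{vanish},
\begin{equation}\label{eq:higher}
H^{m+1}(M;\Phi_m(E))=0\qquad\text{for } m>k .
\end{equation}
The Hurewicz theorem and \eqref{eq:join} give $\Phi_k(E)=\cI^{\otimes(k+1)}$.

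Consider locally finite open covers $(V_\alpha)$ of $M$ with
$E(V_\alpha)\ne\varnothing$. For a simplex $\sigma$ of the nerve let $V_\sigma$
be the corresponding intersection. An \emph{$m$--section} is a family of
continuous maps
\[
f_\sigma\colon\sigma\to J(E(V_\sigma)),\qquad\dim\sigma\le m,
\]
such that on each face $\tau$ of $\sigma$ the map $f_\sigma$ is $f_\tau$ followed
by restriction from $V_\tau$ to $V_\sigma$. It can be pulled back to any
refinement along a simplicial map of nerves. Since the joins are
$(k-1)$--connected, there is a $k$--section consisting of cellular maps.

Let an $m$--section be given, $m\ge k$. For each oriented $(m+1)$--simplex
$\sigma$ it defines a map $\partial\sigma\to J(E(V_\sigma))$, hence an element
$o(\sigma)\in\Phi_m(E(V_\sigma))$. As in ordinary obstruction theory, $o$ is a
\v Cech cocycle of the presheaf $\Phi_m\circ E$; the cocycle condition on a
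simplex $\sigma'$ is checked in the single space $J(E(V_{\sigma'}))$. The cocycle
is natural under refinement. Changing the maps on the interiors of the
$m$--simplices changes it by an arbitrary coboundary. On a paracompact space the
\v Cech cohomology of a presheaf is the cohomology of the associated sheaf
\cite[II.5.10]{God}. So if $[o]\in H^{m+1}(M;\Phi_m(E))$ is zero, some refinement
carries an $(m+1)$--section.

For $m>k$ the class is zero by \eqref{eq:higher}. For $m=k$ the images of the
fundamental chains of the $i$--simplices define \v Cech cochains $f_i$ with
values in the sheaves $C_i$ of \eqref{eq:join}, taken for $Y=\cT$. They satisfy
\[
\varepsilon f_0=1,\qquad\partial f_i=\delta f_{i-1},\qquad o=\delta f_k .
\]
So $[o]$ is, up to sign, the class of \eqref{eq:join}, which is
$\pm\beta^{k+1}=0$.

We therefore reach an $m$--section with $m\ge n$. Refine the cover so that its
nerve has dimension at most $n$. Then $f_\sigma$ is defined for all $\sigma$.
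Choose a partition of unity $t=(t_\alpha)$ with $\supp t_\alpha\subset V_\alpha$.
For $x\in M$ let $F(x)\in J(E_x)$ be the image of $f_\sigma(t(x))$, where
$\sigma$ is any simplex with $x\in V_\sigma$ and $t(x)\in\sigma$. This does not
depend on $\sigma$, and the simplex $\{\alpha:x\in\supp t_\alpha\}$ can be used
on a whole neighborhood of $x$. Hence the $i$--th join coordinate of $F(x)$ is a
continuous function of $x$. On the open set $U_i$ where it is positive, the
$i$--th vertex of $F(x)$ is a continuous section of $E$. The sets
$U_0,\dots,U_k$ cover $M$, and they are tangentially categorical by Proposition
\ref{prop:sections}.
\end{proof}

\begin{prop}\label{prop:zero}
If $\hgt\cF=0$, then $\cat\cF=0$.
\end{prop}

\begin{proof}
Since $\beta=0$, the sheaf $\Z[E]$ has a global section $z$ of augmentation $1$.
The fundamental group of the leaf through $x$ acts freely on $E_x$ and fixes
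$z_x$. So it is finite and its order divides $1$. Thus all leaves are
contractible.

Near a point $x$ write $z=\sum n_ie_i$. The finite $0$--cycle
$\zeta(x)=\sum n_i[r(e_i(x))]$ in $M$ has degree $1$. It lies in the leaf of $x$
and depends only on that leaf. Let $x^*$ be a point of its support. The $e_i$
with $r(e_i(x))=x^*$ all have the same value at $x$, because the leaf is simply
connected. So near $x$ they take values in one coordinate neighborhood
\eqref{eq:coord}. Choose it so that the closure of its image $O$ under $r$
contains none of the other points $r(e_i(x))$. For $(u,y)$ near $x$, the part of
$\zeta(u,y)$ in $O$ is then nonzero and lies in the plaque $y$ of $O$. Hence
distinct plaques of a small chart about $x$ belong to distinct leaves.

It follows that the leaf space $Q$ is a second countable $q$--manifold, and that
$M\to Q$ is a submersion with contractible fibres. If $x$ and $x'$ lie in
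different leaves, the values of $\zeta$ near $x$ and near $x'$ have disjoint
nonempty supports. So $Q$ is Hausdorff. By Lemma \ref{lem:lift} there is a
section $c\colon Q\to M$. It makes $Q$ a transversal for which $E_Q\to M$ is
bijective. Therefore $E(M)\ne\varnothing$, and Proposition \ref{prop:sections}
applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Corollary \ref{cor:lower} and Proposition \ref{prop:upper} give
$\hgt\cF\le\cat\cF\le\max(\hgt\cF,2)$. Proposition \ref{prop:zero} settles the
case of height $0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dim}]
We first show that $\cat\cF\le p$. For $p=0$ this is trivial. For $p\ge2$,
Propositions \ref{prop:soft} and \ref{prop:top} give $\beta^{p+1}=0$, and
Proposition \ref{prop:upper} applies.

Let $p=1$. Take a locally finite cover of $M$ by sets of the form
$\{|u|+\|y\|<1\}$ in charts $\R\times\R^q$, and let $Z$ be the union of their
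boundaries. Each component of $M\sm Z$ lies in a chart, so $E$ has a section over
$M\sm Z$. The set $Z$ is a locally finite union of compact discs, each contained
in a local transversal. A section of $E$ over a compact subset of a local
transversal $T$ extends over $T$: represent it by a section of $s$ on a
polyhedral neighborhood and use Lemma \ref{lem:lift}. Taking the discs one at a
time we get a section of $E$ over $Z$, and hence over a neighborhood of $Z$. So
$\cat\cF\le1$.

Part (ii) now follows from Proposition \ref{prop:compact}, since the closure of a
leaf is a union of leaves. For (i), note that
$H^t(M;\Hom(A,\Q/\Z))=\Hom(H_t(M;A),\Q/\Z)$ contains a class which is nonzero on
some cycle, and so on some compact set. Theorem \ref{vanish} with $d=q$ gives
$t\le\hgt\cF+q$.
\end{proof}

\section{A foliation of height 1 and category 2}\label{sec:example}

The example comes from comparing two structures on a group $G$. A
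\emph{comultiplication} is a homomorphism $\mu\colon G\to G*G$ whose composites
with both projections to $G$ are the identity. A \emph{splitting} is a
$G$--linear section of the map $\Z G\otimes I_G\to I_G$ given by the
augmentation; here $I_G$ is the augmentation ideal and $G$ acts diagonally from
the left. Equivalently, it is a crossed homomorphism
$\sigma\colon G\to\Z G\otimes I_G$ which lifts $g\mapsto g-1$. Either structure
\emph{descends} along an epimorphism $\varphi$ if the target has a structure of
the same kind which $\varphi$ respects. That structure is then unique.

\begin{prop}\label{prop:algebra}
There are a finitely generated free group $\pi$ and a finite set $\cS$ of
epimorphisms from $\pi$ onto free groups such that
\begin{itemize}
\item[(i)] some splitting of $\pi$ descends along all $\varphi\in\cS$;
\item[(ii)] no comultiplication of $\pi$ descends along all $\varphi\in\cS$.
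\end{itemize}
\end{prop}

In the free group on $x_0,\dots,x_3$ put $g_{ij}=x_ix_j^{-1}$. Let $G$ be
generated by all $g_{ij}$, and $H$ by those with $i,j\le2$. Both groups are
presented by the relations $g_{ij}g_{jl}=g_{il}$. Thus $G$ is free on
$w=g_{10}$, $u=g_{20}$, $v=g_{30}$, and $H$ is free on $w,u$. The substitutions
$x_2\leftrightarrow x_3$, $x_3\mapsto x_0$ and $x_0\leftrightarrow x_1$ define
\begin{align*}
\tau&\colon G\to G, & (w,u,v)&\mapsto(w,v,u),\\
\kappa&\colon G\to H, & (w,u,v)&\mapsto(w,u,1),\\
\iota&\colon H\to H, & (w,u)&\mapsto(w^{-1},uw^{-1}).
\end{align*}
Let $\pi$ be the free product of six copies of $G$. Let
$\epsilon=(\epsilon_1,\dots,\epsilon_6)$ belong to $\{\id,\tau\}^6$ or to
$\{\kappa,\iota\kappa\}^6$, and let $A\subset\{1,\dots,6\}$ be nonempty. Define
$\varphi^\epsilon_A$, from $\pi$ onto $G$ or $H$, to be $\epsilon_\alpha$ on the
$\alpha$--th factor for $\alpha\in A$ and trivial on the other factors. Let $\cS$
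be the set of all $\varphi^\epsilon_A$.

\begin{proof}[Proof of Proposition \ref{prop:algebra}(i)]
Put $(z_0,\dots,z_3)=(-1,0,1,1)$ for $G$ and $(z_0,z_1,z_2)=(0,0,1)$ for $H$. In
both cases set
\[
\sigma(g_{ij})=\sum_m z_m\,g_{im}\otimes(g_{ij}-1).
\]
Then $\sigma(g_{ij})+g_{ij}\sigma(g_{jl})=\sigma(g_{il})$, so $\sigma$ extends to
a crossed homomorphism. It is a splitting because $\sum z_m=1$. Each of the three
substitutions takes the formal sum $\sum z_mx_m$ of its source to that of its
target. So $\tau$, $\kappa$ and $\iota$ respect the splittings. Trivial
homomorphisms do as well. Hence the splitting of $\pi$ which is $\sigma$ on each
factor descends along every member of $\cS$.
\end{proof}

For (ii) we use a counting argument of Chevalley--Warning type. A function $P$
from the subsets of $\{1,\dots,6\}$ to $\Z/2$ is a unique multilinear polynomial
in the indicator functions $A\mapsto\chi_A(\alpha)$. The coefficient of the
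monomial indexed by $B$ is $\sum_{A\subset B}P(A)$. In particular, two functions
of degree less than $6$ which agree on all nonempty sets agree on $\varnothing$.

\begin{lem}\label{lem:poly}
Let $d\le4$, and let $P$ be defined on the nonempty sets. Assume that for each
$\alpha$ its restriction to the sets containing $\alpha$ is a polynomial of
degree at most $d$. Then $P$ extends to a function of degree at most $d$ on all
sets, and
\[
P(\varnothing)=\sum_{\varnothing\ne A\subset B}P(A)\qquad\text{whenever }|B|>d.
\]
\end{lem}

\begin{proof}
If $|B|>d$ and $\alpha\notin B$, adding $\alpha$ to $B$ changes the right side by
$\sum_{A\subset B}P(A\cup\{\alpha\})=0$. So the right side is independent of $B$.
If we use it to define $P(\varnothing)$, all coefficients of degree greater than
$d$ vanish.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:algebra}(ii)]
Suppose that $\mu$ descends to $\mu_\varphi$ for every $\varphi\in\cS$. Mark the
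generators of the two factors of $G*G$ and $H*H$ by one and two primes. Consider
the Magnus expansion, which sends a free generator $x$ to $1+x$ in the ring of
noncommutative power series over $\Z/2$. For a word $\xi$ of length $|\xi|\le4$,
let $c_\xi(\varphi)$ be the coefficient of $\xi$ in the expansion of
$\mu_\varphi(w)$.

Fix $\epsilon$ and $\alpha$. Choose $w_\alpha$ in the $\alpha$--th factor with
$\epsilon_\alpha(w_\alpha)=w$. For $\alpha\in A$ and
$\varphi=\varphi^\epsilon_A$, the element $\mu_\varphi(w)$ is the image of
$\mu(w_\alpha)$ under $\varphi*\varphi$. Write $\mu(w_\alpha)$ as a product of
elements of the twelve factors of $\pi*\pi$. The image of each of these has an
expansion $1+\chi_A(\gamma)R$, where $\gamma$ is the number of its factor and $R$
is a series without constant term, independent of $A$. So
$A\mapsto c_\xi(\varphi^\epsilon_A)$ satisfies the hypothesis of Lemma
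\ref{lem:poly} with $d=|\xi|$.

Its value at $\varnothing$ can be computed from any set $B$ with five elements.
So this value is unchanged when one entry of $\epsilon$ is changed, and it
depends only on $\xi$ and on the target. Call it $m_\xi$ for the target $G$ and
$n_\xi$ for the target $H$. We now list four identities which hold for
$\varphi=\varphi^\epsilon_A$, with $\epsilon$ constantly $\id$ or constantly
$\kappa$, and all $A\ne\varnothing$. They have degree at most $4$ in $A$, so they
hold at $\varnothing$ too.

(a) Since $\tau(w)=w$, we have $\mu_{\tau\varphi}(w)=(\tau*\tau)\mu_\varphi(w)$.
Hence $m_{\tau\xi}=m_\xi$.

(b) Since $\kappa(w)=w$, we have
$\mu_{\kappa\varphi}(w)=(\kappa*\kappa)\mu_\varphi(w)$. Hence $n_\xi=m_\xi$ for
words $\xi$ in $w',u',w'',u''$.

(c) Since $\iota(w^{-1})=w$, we have
$\mu_{\iota\varphi}(w)=(\iota*\iota)(\mu_\varphi(w)^{-1})$. Look at the terms
$x'y''$ of the expansion. The linear part of $\mu_\varphi(w)$ is $w'+w''$, so
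inversion adds $w'w''$ to these terms. Then $\iota*\iota$ acts on them through
its linear part $w\mapsto w$, $u\mapsto u+w$. The coefficient of $w'w''$ gives
$n_{w'w''}=n_{w'w''}+1+n_{u'w''}+n_{w'u''}+n_{u'u''}$, that is,
\begin{equation}\label{eq:odd}
n_{u'w''}+n_{w'u''}+n_{u'u''}=1 .
\end{equation}

(d) The Magnus coefficients of any element of a free group satisfy the shuffle
relations $c_\xi c_\eta=c_{\xi\uparrow\eta}$ of Chen, Fox and Lyndon \cite{CFL}.
Here $c$ is extended linearly, and $\uparrow$ is the commutative product of words
which has the empty word as unit and satisfies
\[
\xi x\uparrow\eta y=(\xi\uparrow\eta y)x+(\xi x\uparrow\eta)y
+\delta_{xy}(\xi\uparrow\eta)x
\]
for letters $x,y$. Hence $m_\xi m_{\tau\xi}=m_{\xi\uparrow\tau\xi}$ for
$|\xi|=2$.

Let $\xi$ be one of the three words in \eqref{eq:odd}. The sum
$\xi\uparrow\tau\xi$ is invariant under $\tau$. Each of its words contains $u'$
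or $u''$, so none is fixed by $\tau$. By (a) their contributions cancel in pairs,
and (d) gives $m_\xi^2=m_\xi m_{\tau\xi}=0$. By (b) all three terms of
\eqref{eq:odd} vanish, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Let $X$ be an open orientable $3$--dimensional handlebody with spine $K$, base
point $x_0\in K$ and fundamental group $\pi$. For $\varphi\in\cS$ choose an open
orientable handlebody $X_\varphi$ and a smooth open embedding
$X\subset X_\varphi$ which induces $\varphi$. To obtain it, embed $K$ by general
position and thicken. Let $\varphi_1,\varphi_2,\dots$ be a sequence in which
every member of $\cS$ occurs infinitely often, and put $J_i=(1/(i+1),1/i)$. Let
\[
M=(X\times\R)\cup\bigcup_i\,(X_{\varphi_i}\times J_i),
\]
glued along the open sets $X\times J_i$. The intervals $J_i$ are disjoint, so any
two points with the same second coordinate lie in a common piece. Hence $M$ is a
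smooth Hausdorff $4$--manifold. The fibres $L_t$ of the submersion $M\to\R$ are
handlebodies, and so they form a $K(\pi,1)$--foliation $\cF$. Put
$G_t=\pi_1(L_t,(x_0,t))$. The epimorphism $\psi_t\colon\pi\to G_t$ induced by
inclusion is $\varphi_i$ for $t\in J_i$ and the identity for all other $t$.

\smallskip
\emph{The height is at most $1$.} Take the complete transversal
$Y=\{x_0\}\times\R$. The groups $G_t$ form a quotient of the constant sheaf $\pi$
on $\R$. Near any point of $M$, the choice of a path to the base point identifies
$E_Y$ with the pullback of this sheaf. Two choices differ by a left translation.
By Proposition \ref{prop:algebra}(i), one splitting of $\pi$ descends to all
$G_t$. Since splittings commute with left translations, we obtain a global
splitting of the sequence of sheaves
\[
0\to\cI_Y\otimes\cI_Y\to\Z[E_Y]\otimes\cI_Y\to\cI_Y\to0 .
\]
Its connecting homomorphism is multiplication by $\beta_Y$. So $\beta_Y^2=0$, and
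therefore $\beta^2=0$.

\smallskip
\emph{The category is at least $2$.} Suppose that $M=U_0\cup U_1$, with
tangential contractions $h_0,h_1$. After subdivision $K=K_0\cup K_1$, with
subgraphs $K_j$ such that $K_j\times\{0\}\subset U_j$. We may assume that
$x_0\in K_0$. The contractions take the sets $K_j\times\{0\}$ to finitely many
points of $L_0=X$. Choose disjoint open balls about these points, and a path in
$X$ from each ball to $x_0$. For every $t$ and every point $y\in L_t$ choose a
path in $L_t$ from $y$ to the base point. If $y$ lies in one of the balls in
$X\times\{t\}$, use a path in the ball followed by the chosen path. Elsewhere the
choice is arbitrary.

Regard the universal cover of $L_t$ as the principal $G_t$--bundle of classes of
paths to the base point. Following the track of $h_j$ by the path chosen for its
end point, we get a section $e^t_j$ of this bundle over $U_j\cap L_t$. It is
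continuous, because the end point is locally constant on $U_j\cap L_t$.

For small $t$, compactness shows that $K_j\times\{t\}\subset U_j$, and that the
tracks of its points run in $X\times\{t\}$ and end in the same balls as for
$t=0$. They depend continuously on $t$. So on $K_j$ the section $e^t_j$ is the
image of $e^0_j$ under the map of universal covers induced by $X\subset L_t$.
Multiplying $e_0^t$ by $\psi_t(g)$ for a fixed $g\in\pi$, we may also assume that
its value at the base point is the constant path for all small $t$.

Let $g_t\colon U_0\cap U_1\cap L_t\to G_t$ be the transition function of the two
sections. Let $g'_t$ and $g''_t$ be its copies in the two factors of $G_t*G_t$.
The transition function $g'_tg''_t$ defines a principal $(G_t*G_t)$--bundle over
$L_t$, pointed by the trivialization over $U_0\cap L_t$. Both projections to
$G_t$ take this bundle to the pointed universal cover. So its monodromy is a
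comultiplication $\mu_t$ of $G_t$. For small $t$ we have $g_t=\psi_t\circ g_0$ on
$K_0\cap K_1$. Restricting the bundles to $K$, we get
\[
\mu_t\circ\psi_t=(\psi_t*\psi_t)\circ\mu_0 .
\]
Every member of $\cS$ equals $\psi_t$ for arbitrarily small $t$. So $\mu_0$
descends along all of $\cS$, contrary to Proposition \ref{prop:algebra}(ii).

Thus $\hgt\cF\le1$ and $\cat\cF\ge2$. By Theorem \ref{main}, $\hgt\cF=1$ and
$\cat\cF=2$.
\end{proof}

The leaves of this example have dimension $3$. By Corollary \ref{cor:dim} there
is no example with leaves of dimension $1$. One dimension remains.

\begin{problem}
Is there a $2$--dimensional $K(\pi,1)$--foliation of height $1$ and category $2$?
\end{problem}

By Proposition \ref{prop:compact}, no leaf of such a foliation has compact
closure.

\end{document}
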